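\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spann}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L$-orthogonal subspaces and Daugavet property]{$L$-orthogonal subspaces and Daugavet property in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-P\'erez and Rueda Zoca showed that, if $X$ has the Daugavet property and $\dens(X)\leq\omega_1$, then the norm-one vectors $L$-orthogonal to $X$ are weak-star dense in $B_{X^{**}}$. We obtain linear versions of this theorem. A separable space $X$ has the Daugavet property if, and only if, $X^{**}$ contains a sum $X\oplus_1Z$ with $B_Z$ weak-star dense in $B_{X^{**}}$. Moreover, $Z$ can be chosen so that $B_Z$ interpolates every element of $B_{X^{**}}$ on every countable set of functionals. For density character $\omega_1$ the same holds under CH or Martin's axiom, and it holds in ZFC for the functionals of any prescribed subspace of $X^*$ of density character $\omega_1$. We also extend the original theorem, in ZFC, to duals of separable spaces. Finally, we show that its version for the almost Daugavet property is false.
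\end{abstract}

\maketitle

\section{Introduction}

A vector $u\in X^{**}$ is \textit{$L$-orthogonal} to the Banach space $X$ when $\|x+u\|=\|x\|+\|u\|$ for all $x\in X$. G.~Godefroy and N.~Kalton proved that a separable space has nonzero vectors of this kind exactly when its norm is octahedral \cite[Lemma 9.1]{gk}. Their abundance is tied to the \textit{Daugavet property}, which asks that $\|I+T\|=1+\|T\|$ for all operators $T=g\otimes x$ with $g\in X^*$ and $x\in X$. When this is only required for $g$ in a norming subspace $Y\subseteq X^*$, one speaks of the \textit{almost Daugavet property} with respect to $Y$.

Our starting point is a theorem of G.~L\'opez-P\'erez and A.~Rueda Zoca \cite[Theorems 3.5 and 3.6]{lr}, which extends a separable result from \cite[Theorem 3.2]{rueda}. If $X$ has the Daugavet property and $\dens(X)\leq\omega_1$, then the following holds.
\begin{itemize}
\item[$(*)$] For every $u\in B_{X^{**}}$ and every separable subspace $G\subseteq X^*$ there is $v\in S_{X^{**}}$, $L$-orthogonal to $X$, with $v|_G=u|_G$.
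\end{itemize}
Under CH this fails in density character $\omega_2$ \cite[Example 3.8]{lr}. Versions for Daugavet centers and narrow operators are given in \cite{rueda2}.

A sum of two $L$-orthogonal vectors need not be $L$-orthogonal, and $(*)$ does not relate the vectors obtained for different $u$ and $G$. We ask whether all of them can be found in a single \emph{linear subspace} $Z$ of $L$-orthogonal vectors. Two earlier results point in this direction. If $X^{**}=X\oplus_1Z$ and $\dens(X)\leq\omega_1$, then the Daugavet property amounts to the weak-star density of $B_Z$ in $B_{X^{**}}$ (see \cite[Theorem 2.2]{bm}, \cite{rueda} and \cite[Theorem 4.1]{lr}). There the subspace is supplied by the hypothesis. Without that hypothesis, A.~Avil\'es, G.~Mart\'inez-Cervantes and Rueda Zoca found infinite-dimensional subspaces of $L$-orthogonal vectors for every separable octahedral space \cite[Theorem 8.2]{amr}. Those subspaces are reflexive, so their unit balls are weak-star closed.

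Section \ref{sec:pre} collects the tools we need. In Section \ref{sec:main} we answer the question affirmatively for every separable space with the Daugavet property, with $Z$ isometric to $\ell_1(\mathfrak c)$ (Theorem \ref{th:sep}). For $\dens(X)=\omega_1$ we find a copy of $\ell_1(2^{\omega_1})$ which serves for all $G$ inside a prescribed subspace of $X^*$ of density character $\omega_1$. This is a theorem of ZFC, and it contains $(*)$. Under a weak consequence of either CH or Martin's axiom, one subspace serves for all $G$ (Theorem \ref{th:omega}). We have not been able to decide whether that assumption can be dropped. These results yield a characterisation of the Daugavet property (Theorem \ref{th:char}), whose range of density characters is optimal under CH.

In \cite[Theorems 3.3 and 3.5]{lr}, property $(*)$ is stated more generally for the almost Daugavet property with respect to $Y$, with $G\subseteq Y$. We close Section \ref{sec:main} with a ZFC counterexample to that statement (Theorem \ref{th:counter}). It does not affect the case $Y=X^*$, of which Theorem \ref{th:omega} gives an independent proof.

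Section \ref{sec:dual} deals with dual spaces. We deduce that the dual of a separable space with the Daugavet property always has nonzero $L$-orthogonal vectors (Theorem \ref{th:third}). We also prove $(*)$, in ZFC, for every space with the Daugavet property and a separable predual (Theorem \ref{th:dual}). Such spaces have density character $\mathfrak c$, so \cite{lr} reaches them only under CH.

\section{Preliminaries}\label{sec:pre}

All Banach spaces are real and nonzero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. A subspace $Y\subseteq X^*$ is \textit{norming} if $\|x\|=\sup\{g(x):g\in B_Y\}$ for all $x\in X$. We denote by $K_X$ the weak-star closure of the set of extreme points of $B_{X^*}$. The sets $K_X$ and $B_{X^*}$ always carry the weak-star topology, whereas separability of a subspace refers to the norm.

Let $E$ be a subspace of a Banach space $W$. We call $(w_i)_{i\in I}\subseteq W$ an \textit{$\ell_1$-family over $E$} if
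$$\Big\|e+\sum_i a_iw_i\Big\|=\|e\|+\sum_i|a_i|$$
for all $e\in E$ and all finitely supported scalars $(a_i)$. In that case, by the Hahn--Banach theorem, every $\phi\in B_{E^*}$ has an extension in $B_{W^*}$ which takes arbitrarily prescribed values $\pm1$ at the vectors $w_i$.

Given a subspace $Y\subseteq X^*$, a family in $B_{X^{**}}$ \textit{interpolates on $Y$} if, for every $u\in B_{X^{**}}$ and every separable subspace $G\subseteq Y$, some member of the family agrees with $u$ on $G$. A family which interpolates on $X^*$ is weak-star dense in $B_{X^{**}}$.

The next lemma is a Baire category form of \cite[Lemma 2.12]{kssw}. We claim no novelty for it; see \cite{kmrw} for background.

\begin{lemma}\label{le:baire}
Let $X$ have the Daugavet property, let $G\subseteq X^*$ be a separable subspace, and put
$$A_G=\{f\in S_{X^*}:\|g+af\|=\|g\|+|a|\text{ for all }g\in G,\ a\in\R\}.$$
\begin{enumerate}
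\item $A_G\cap K_X$ is comeagre in $K_X$.
\item If $U_1,\dots,U_m\subseteq K_X$ are non-empty and open, there are $f_i\in U_i$ which form an $\ell_1$-family over $G$.
\item $A_G$ is dense in $B_{X^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $G\neq\{0\}$. For $g\in S_G$ and $0<\eps<1$, the set $\{f\in K_X:\|g+f\|>2-\eps\}$ is open. To see that it is dense, let $O\subseteq K_X$ be non-empty and open. It contains an extreme point of $B_{X^*}$, and by Choquet's lemma the weak-star slices containing that point form a neighbourhood base at it. So there are $x\in S_X$ and $0<\eta<\eps/2$ with $\{f\in K_X:f(x)>1-\eta\}\subseteq O$. From $\|I+g\otimes x\|=2$ we get $y\in B_X$ with $g(y)>1-\eta$ and $\|x+y\|>2-\eta$. An extreme point $f$ with $f(x+y)=\|x+y\|$ then lies in $O$, and $(g+f)(y)>2-\eps$.

It follows that comeagre many $f\in K_X$ satisfy $\|g+f\|=2$ for all $g$ in a countable dense subset of $S_G$, hence for all $g\in S_G$. By convexity such $f$ belong to $A_G$. This is (1), and (2) follows by applying (1) successively to $G+\spann\{f_1,\dots,f_{i-1}\}$.

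By the Krein--Milman theorem, each non-empty open subset of $B_{X^*}$ contains a convex combination $\sum\lambda_iU_i$ of non-empty open subsets of $K_X$. With $f_i$ as in (2) we have $\sum\lambda_if_i\in A_G$, which proves (3).
\end{proof}

If $X$ has the Daugavet property, then each separable subspace of $X$ lies in a closed separable subspace with the Daugavet property (combine \cite[Theorem 1.5]{abr} and \cite[Proposition 3.8]{aln}). If also $\dens(X)\leq\omega_1$, we can therefore write
\begin{equation}\label{eq:chain}
X=\bigcup_{\delta<\omega_1}X_\delta
\end{equation}
for a non-decreasing chain of closed separable subspaces with the Daugavet property.

We will use the following classical facts.
\begin{itemize}
\item A subset of a product of two Polish spaces which has the Baire property is comeagre if, and only if, comeagre many of its sections are comeagre (Kuratowski--Ulam, \cite[8.41]{kechris}).
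\item Every non-empty Polish space is the image of $\N^\N$ under a continuous open map \cite[7.14]{kechris}. Preimages of meagre sets under such a map are meagre.
\item Every regular uncountable cardinal can be partitioned into $\omega_1$ stationary sets \cite[Chapter 8]{jech}.
\item There are functions $\sigma_j:\omega_1\to\{-1,1\}$, $j<2^{\omega_1}$, any finitely many of which take any prescribed signs simultaneously at uncountably many points (Hausdorff, \cite[Lemma 7.7]{jech}).
\end{itemize}

We work in ZFC unless the following hypothesis, which asks for a generalised Luzin set, is mentioned.
\begin{itemize}
\item[(L)] There are a regular uncountable cardinal $\kappa$ and points $r_\xi\in\N^\N$, $\xi<\kappa$, such that $\{\xi:r_\xi\in M\}$ is bounded in $\kappa$ for every meagre set $M$.
\end{itemize}
It holds, with $\kappa=\omega_1$, if there is a Luzin set. It also holds if $\N^\N$ is not a union of fewer than $\mathfrak c$ meagre sets, in particular under CH or Martin's axiom. Indeed, list the meagre $F_\sigma$ sets as $(M_\eta)_{\eta<\mathfrak c}$, take an increasing cofinal sequence $(\lambda_\xi)_{\xi<\operatorname{cf}(\mathfrak c)}$ in $\mathfrak c$, and pick $r_\xi\notin\bigcup_{\eta<\lambda_\xi}M_\eta$.

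\section{Main results}\label{sec:main}

We begin with separable spaces.

\begin{theorem}\label{th:sep}
Let $X$ be a separable Banach space with the Daugavet property. Then $X^{**}$ contains an $\ell_1$-family over $X$, of cardinality $\mathfrak c$, which interpolates on $X^*$.
\end{theorem}

There are $\mathfrak c$ interpolation problems to solve, while Lemma \ref{le:baire} handles only countably many functionals at a time. The following lemma gets around this: at a fixed precision, finitely many choices suffice for all functionals.

\begin{lemma}\label{le:finite}
Let $X$ have the Daugavet property, let $x\in B_X$ and $n\in\N$, and let $U_1,\dots,U_m\subseteq K_X$ be non-empty open sets, $m\geq0$. There are a finite set $J$ and non-empty open sets $U_i^j\subseteq U_i$, $j\in J$, with the following property. For every $g\in B_{X^*}$ there is $j\in J$ such that
$$\Big\|g+\sum_{i=1}^ma_if_i\Big\|>g(x)+\sum_{i=1}^m|a_i|-\frac1n$$
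whenever $f_i\in U_i^j$ and $|a_i|\leq n$.
\end{lemma}

\begin{proof}
The function $\Psi(g,f,a)=\|g+\sum a_if_i\|-g(x)-\sum|a_i|$ is lower semicontinuous on $B_{X^*}\times K_X^m\times[-n,n]^m$. Given $g$, Lemma \ref{le:baire}(2) provides $f\in\prod U_i$ with $\Psi(g,f,a)\geq0$ for all $a$. As the cube is compact, there are an open neighbourhood $V_g$ of $g$ and non-empty open sets $U_i^g\subseteq U_i$ such that $\Psi>-1/n$ on $V_g\times\prod U_i^g\times[-n,n]^m$. Let $J$ index a finite subcover of the cover $(V_g)$ of $B_{X^*}$.
\end{proof}

The next proof uses a fusion over the Cantor set, in the spirit of Mycielski's construction of independent perfect sets \cite{myc}.

\begin{proof}[Proof of Theorem \ref{th:sep}]
Let $\Delta$ be the Cantor set. A \textit{box} is a product $C_1\times\dots\times C_r$, $r\geq1$, of pairwise disjoint non-empty clopen subsets of $\Delta$, called its \textit{sides}. Fix a countable base of non-empty open subsets of $K_X$. Let $(Q_p,\theta_p,O_p)_{p\in\N}$ list all triples formed by a box, a choice of signs $\theta_p(i)=\pm1$, one for each side, and a basic open set. Let $\Omega$ be the disjoint union of the sets $Q_p$, so that each point of $\Omega$ determines its index $p$. For $b\in\Delta$, let $\Omega_b$ be the set of $q\in\Omega$ having $b$ as a coordinate. Such a coordinate is unique.

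\medskip
\textbf{Claim.} There are $f_q\in K_X$, $q\in\Omega$, such that:
\begin{itemize}
\item[(a)] $f_q\in O_p$ whenever $q\in Q_p$;
\item[(b)] for every separable subspace $G\subseteq X^*$ there are $\mathfrak c$ points $b\in\Delta$ for which $(f_q)_{q\in\Omega_b}$ is an $\ell_1$-family over $G$.
\end{itemize}

\medskip
We first derive the theorem from the Claim. There are $\mathfrak c$ pairs $(G,\phi)$ with $G\subseteq X^*$ closed and separable and $\phi\in B_{G^*}$. By a recursion of length $\mathfrak c$, assign to each pair a point $b$ as in (b), using different points for different pairs. For that $b$, choose $u_b\in B_{X^{**}}$ extending $\phi$ and such that
$$u_b(f_q)=\theta_p(i)\quad\text{whenever }q\in Q_p\text{ and }q(i)=b.$$
The family $(u_b)$ interpolates on $X^*$. Let $b_1,\dots,b_r$ be distinct indices, and let $a_1,\dots,a_r\in\R$, $x\in X$ and $\eps>0$. There is $p$ such that $q=(b_1,\dots,b_r)$ lies in $Q_p$, $\theta_p(i)a_i=|a_i|$ for all $i$, and $f(x)>\|x\|-\eps$ for all $f\in O_p$. Then
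$$\Big\|x+\sum_ia_iu_{b_i}\Big\|\geq f_q(x)+\sum_ia_iu_{b_i}(f_q)>\|x\|+\sum_i|a_i|-\eps.$$
Hence $(u_b)$ is an $\ell_1$-family over $X$.

\medskip
\textit{Proof of the Claim.} Let $(x_n)$ repeat infinitely often each element of a countable dense subset of $B_X$. Consider a finite partition $\mathcal P$ of $\Delta$ into non-empty clopen sets such that each side of $Q_1,\dots,Q_n$ is a union of members of $\mathcal P$. It splits each of $Q_1,\dots,Q_n\subseteq\Omega$ into products of members of $\mathcal P$, which we call \textit{cells}. An \textit{$n$-scheme} is such a partition together with a non-empty open set $U(c)\subseteq K_X$ for each cell $c$. We start with the $0$-scheme $\{\Delta\}$, which has no cells. Stage $n\geq1$ has two parts.

First, replace the current $(n-1)$-scheme $(\mathcal P,U)$ by an $n$-scheme $(\mathcal P_n,U_n)$ such that:
\begin{itemize}
\item each member of $\mathcal P$ is the union of at least two members of $\mathcal P_n$, and all members of $\mathcal P_n$ have diameter less than $1/n$;
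\item $\overline{U_n(c')}\subseteq U(c)$ whenever a new cell $c'$ lies in an old cell $c$;
\item $U_n(c')=O_n$ for the cells $c'$ of $Q_n$.
\end{itemize}

Second, treat the sets $t\in\mathcal P_n$ one after another. When the turn of $t$ comes, it is still a member of the current partition. Let $c_1,\dots,c_m$ be the current cells having $t$ as a side. Apply Lemma \ref{le:finite} to $x_n$, $n$ and the current sets $U(c_1),\dots,U(c_m)$. Split $t$ into non-empty clopen sets $t^j$, $j\in J$. To the cell obtained from $c_i$ by replacing its side $t$ with $t^j$, assign the set $U(c_i)^j$. All other cells keep their sets. Stage $n$ ends when every $t\in\mathcal P_n$ has been treated.

For $q\in\Omega$, the open sets assigned to the successive cells containing $q$ decrease, and at each stage one of them has its closure inside the preceding one. By compactness we can pick $f_q$ in all of them. Then (a) holds. Moreover, given $t\in\mathcal P_n$ and $g\in B_{X^*}$, one of the sets $t^j$, which we call $t[g]$, has the following property. If $b\in t[g]$, if $q_1,\dots,q_k\in\Omega_b$ lie in distinct cells of $(\mathcal P_n,U_n)$, and if $|a_i|\leq n$, then
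\begin{equation}\label{eq:stage}
\Big\|g+\sum_{i=1}^ka_if_{q_i}\Big\|>g(x_n)+\sum_{i=1}^k|a_i|-\frac1n.
\end{equation}
Indeed, when $t$ is treated the points $q_i$ lie in distinct cells with side $t$, and afterwards they lie in the corresponding cells with side $t[g]$.

Now let $G$ be separable. Choose $g_n\in B_G$ so that every point of $B_G\times B_X$ is a norm cluster point of the sequence $(g_n,x_n)$. Consider the sequences $t_n\in\mathcal P_n$ with $t_{n+1}\subseteq t_n[g_n]$. There are at least two choices at each step, so these sequences determine $\mathfrak c$ distinct points $b\in\bigcap_nt_n$. Fix such a point $b$, distinct $q_1,\dots,q_k\in\Omega_b$ and scalars $a_i$. For all large $n$, \eqref{eq:stage} applies with $g=g_n$. Therefore
$$\Big\|g+\sum_ia_if_{q_i}\Big\|\geq g(x)+\sum_i|a_i|\qquad(g\in B_G,\ x\in B_X).$$
Taking the supremum over $x$ and using homogeneity, we obtain (b).
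\end{proof}

We turn to density character $\omega_1$.

\begin{theorem}\label{th:omega}
Let $X$ be a Banach space with the Daugavet property and $\dens(X)\leq\omega_1$, and let $Y$ be a subspace of $X^*$. Assume that either
\begin{enumerate}
\item $\dens(Y)\leq\omega_1$, or
\item \textup{(L)} holds and $Y=X^*$.
\end{enumerate}
Then $X^{**}$ contains an $\ell_1$-family over $X$, of cardinality $2^{\omega_1}$, which interpolates on $Y$.
\end{theorem}

Fix a chain as in \eqref{eq:chain}. Write $K_\delta=K_{X_\delta}$, which is compact and metrisable, and put $\|h\|_\delta=\|h|_{X_\delta}\|$ for $h\in X^*$. In case (2) we will have to choose functionals on a small space $X_\delta$ after having chosen others on larger spaces. The next lemma allows this change of order.

\begin{lemma}\label{le:order}
There are maps $s_\delta:K_\delta\to B_{X^*}$, with $s_\delta(k)|_{X_\delta}=k$, which have the following property. For every $\beta<\omega_1$ there are functions $N_\gamma:X^*\to\R$, $\beta\leq\gamma<\omega_1$, such that for every $h\in X^*$:
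\begin{itemize}
\item[(a)] $\|h\|_\beta=N_\beta(h)\leq N_\gamma(h)\leq N_{\gamma'}(h)\leq\|h\|$ whenever $\beta\leq\gamma\leq\gamma'$;
\item[(b)] if $\beta\leq\delta\leq\gamma$, then comeagre many $k\in K_\delta$ satisfy
$$N_\gamma(h+as_\delta(k))\geq N_\gamma(h)+|a|\qquad\text{for all }a\in\Q.$$
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\delta$ and let $\rho$ be the restriction map to $X_\delta$. By Zorn's lemma there is a minimal compact set $C\subseteq B_{X^*}$ with $\rho(C)=K_\delta$. Let $s_\delta:K_\delta\to C$ be any right inverse of $\rho$.

Let $x\in X$ and $\eps>0$, and let $O\subseteq K_\delta$ be non-empty and open. Take a non-empty relatively open set $V\subseteq C\cap\rho^{-1}(O)$ on which $x$ oscillates less than $\eps$. By minimality, $O'=K_\delta\setminus\rho(C\setminus V)$ is non-empty. It is an open subset of $O$, and $s_\delta(O')\subseteq V$. It follows that $k\mapsto s_\delta(k)(x)$ is continuous at comeagre many points, so it is Baire measurable. Since $\|\cdot\|_\gamma$ is a supremum of countably many evaluations, each function
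$$(k_1,\dots,k_n)\longmapsto\Big\|h+\sum_ia_is_{\delta_i}(k_i)\Big\|_\gamma$$
is Baire measurable on $\prod K_{\delta_i}$. This justifies the uses of the Kuratowski--Ulam theorem below.

If $h\in X^*$, $a_i\in\Q$ and $\gamma\leq\delta_1\leq\dots\leq\delta_n$, then
\begin{equation}\label{eq:up}
\Big\|h+\sum_{i=1}^na_is_{\delta_i}(k_i)\Big\|_{\delta_n}\geq\|h\|_\gamma+\sum_{i=1}^n|a_i|
\end{equation}
for comeagre many $(k_i)$. This follows by induction on $n$: for fixed $k_1,\dots,k_{n-1}$ apply Lemma \ref{le:baire}(1) in $X_{\delta_n}$, and then use the Kuratowski--Ulam theorem.

Fix $\beta$. Call $c\in\R$ \textit{admissible for $(h,\gamma)$} if, for all $n\geq0$, all $\delta_1,\dots,\delta_n\in[\beta,\gamma]$ and all $a_1,\dots,a_n\in\Q$,
$$\Big\|h+\sum_{i=1}^na_is_{\delta_i}(k_i)\Big\|_\gamma\geq c+\sum_{i=1}^n|a_i|\quad\text{for comeagre many }(k_i).$$
The case $n=0$ gives $c\leq\|h\|_\gamma$, and by \eqref{eq:up} the number $\|h\|_\beta$ is admissible for $(h,\beta)$. If $c$ is admissible for $(h,\gamma)$ and $\gamma\leq\gamma'$, then it is admissible for $(h,\gamma')$. To see this, use admissibility for the terms with $\delta_i\leq\gamma$, add the other terms in increasing order of $\delta_i$ by \eqref{eq:up}, and apply the Kuratowski--Ulam theorem. So the supremum $N_\gamma(h)$ of the admissible numbers satisfies (a). It is itself admissible, since countable intersections of comeagre sets are comeagre.

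For (b), apply the admissibility of $N_\gamma(h)$ to the lists which begin with the index $\delta$ and a coefficient $a\in\Q$. There are only countably many such lists. By the Kuratowski--Ulam theorem, for comeagre many $k\in K_\delta$ all the corresponding sections at $k$ are comeagre. For these $k$ and every $a\in\Q$, the number $N_\gamma(h)+|a|$ is admissible for $(h+as_\delta(k),\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:omega}]
We may assume that $Y$ is closed. In both cases we will construct a family $(f_\xi)_{\xi\in I}\subseteq B_{X^*}$, a map $d:I\to\omega_1$, and a set $I_G\subseteq I$ for each closed separable subspace $G\subseteq Y$, so that:
\begin{itemize}
\item[(i)] $(f_\xi)_{\xi\in I_G}$ is an $\ell_1$-family over $G$;
\item[(ii)] given $G_1,\dots,G_r$, $x\in X$ and $\eps>0$, for every sufficiently large $\delta<\omega_1$ there is $\xi\in I_{G_1}\cap\dots\cap I_{G_r}$ with $d(\xi)=\delta$ and $f_\xi(x)>\|x\|-\eps$.
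\end{itemize}

Let us see that this suffices. As $X^*$ has at most $2^{\omega_1}$ elements, we can list as $(G_j,\phi_j)_{j<2^{\omega_1}}$, with repetitions allowed, all pairs formed by a closed separable subspace $G\subseteq Y$ and $\phi\in B_{G^*}$. Let $\sigma_j$ be the functions from Section \ref{sec:pre}. By (i) there is $u_j\in B_{X^{**}}$ which extends $\phi_j$ and satisfies $u_j(f_\xi)=\sigma_j(d(\xi))$ for $\xi\in I_{G_j}$. This family interpolates on $Y$. Given distinct $j_1,\dots,j_r$ and scalars $a_i$, there are arbitrarily large $\delta<\omega_1$ with $\sigma_{j_i}(\delta)a_i=|a_i|$ for all $i$. Evaluating at the functional $f_\xi$ given by (ii), we get $\|x+\sum a_iu_{j_i}\|>\|x\|+\sum|a_i|-\eps$. So $(u_j)$ is an $\ell_1$-family over $X$.

\medskip
\textit{Case (1).} Write $Y$ as the union of a non-decreasing chain $(Y_\delta)_{\delta<\omega_1}$ of closed separable subspaces. Let $I=\omega_1\times\N$, ordered lexicographically, and $d(\delta,n)=\delta$. Let $(z_{\delta,n})_n$ be a sequence in $X_\delta$ all of whose tails are dense. Each element of $I$ has countably many predecessors. Hence Lemma \ref{le:baire}(1) lets us choose recursively $f_{\delta,n}\in A_E$, where $E$ is spanned by $Y_\delta$ and the earlier functionals, with $f_{\delta,n}(z_{\delta,n})>\|z_{\delta,n}\|-1/n$. The sets $I_G=\{(\delta,n):G\subseteq Y_\delta\}$ satisfy (i) and (ii).

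\medskip
\textit{Case (2).} Let $\kappa$ and $(r_\xi)$ witness (L), and put $I=\kappa$. Let $\mathcal O_\delta$ be a countable base of non-empty open subsets of $K_\delta$. Partition $\kappa$ into stationary sets $S_{\delta,O}$, where $\delta<\omega_1$ and $O\in\mathcal O_\delta$, and fix continuous open surjections $\pi_{\delta,O}:\N^\N\to O$. For $\xi\in S_{\delta,O}$ define
$$d(\xi)=\delta,\qquad f_\xi=s_\delta(\pi_{\delta,O}(r_\xi)).$$

Let $G\subseteq X^*$ be closed and separable, and let $G_0$ be a countable dense $\Q$-linear subspace of $G$. Choose $\beta=\beta_G$ such that $\|g\|_\beta=\|g\|$ for all $g\in G$, and take the corresponding functions $N_\gamma$. For $h\in X^*$ and $\beta\leq\gamma<\omega_1$, let $E(h,\gamma)$ be the set of $\xi<\kappa$ such that $\beta\leq d(\xi)\leq\gamma$ and
$$N_\gamma(h+af_\xi)<N_\gamma(h)+|a|\quad\text{for some }a\in\Q.$$
This set meets only countably many of the sets $S_{\delta,O}$. By Lemma \ref{le:order}(b) and (L), it meets each of them in a bounded set. So $E(h,\gamma)$ is bounded in $\kappa$.

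For $\zeta<\kappa$ put $H_\zeta=G_0+\spann_\Q\{f_\eta:\eta<\zeta\}$. There are fewer than $\kappa$ pairs $(h,\gamma)$ with $h\in H_\zeta$ and $\beta\leq\gamma<\min\{\zeta,\omega_1\}$. Hence some $\tau(\zeta)<\kappa$ bounds all the corresponding sets $E(h,\gamma)$. The limit ordinals $\xi<\kappa$ such that $\tau(\zeta)<\xi$ for all $\zeta<\xi$ form a closed unbounded set $C_G$, and
\begin{equation}\label{eq:club}
\xi\notin E(h,\gamma)\quad\text{if }\xi\in C_G,\ h\in H_\xi\text{ and }\beta\leq\gamma<\min\{\xi,\omega_1\}.
\end{equation}
Define $I_G=\{\xi\in C_G:\beta\leq d(\xi)<\xi\}$.

To check (i), take $g\in G_0$, rational numbers $a_i$, and $\xi_1<\dots<\xi_n$ in $I_G$. For $0\leq i\leq n$ put
$$h_i=g+\sum_{l\leq i}a_lf_{\xi_l},\qquad\gamma_i=\max\{\beta,d(\xi_1),\dots,d(\xi_i)\}.$$
For $i\geq1$ we have $h_{i-1}\in H_{\xi_i}$ and $d(\xi_i)\leq\gamma_i<\xi_i$. By \eqref{eq:club} and Lemma \ref{le:order}(a),
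$$N_{\gamma_i}(h_i)\geq N_{\gamma_i}(h_{i-1})+|a_i|\geq N_{\gamma_{i-1}}(h_{i-1})+|a_i|.$$
Thus $\|h_n\|\geq N_\beta(g)+\sum|a_i|=\|g\|+\sum|a_i|$, and (i) follows by density.

For (ii), let $\delta\geq\max_i\beta_{G_i}$ be such that $x\in X_\delta$. Choose $O\in\mathcal O_\delta$ with $k(x)>\|x\|-\eps$ for all $k\in O$. By stationarity there is $\xi>\delta$ in $S_{\delta,O}\cap C_{G_1}\cap\dots\cap C_{G_r}$, and this $\xi$ is as required.
\end{proof}

Passing to closed linear spans, we obtain the linear form of \cite[Theorem 3.6]{lr}.

\begin{theorem}\label{th:char}
Let $X$ be a Banach space. Assume that $X$ is separable, or that $\dens(X)=\omega_1$ and \textup{(L)} holds. Then the following are equivalent:
\begin{enumerate}
\item $X$ has the Daugavet property.
\item There is a closed subspace $Z\subseteq X^{**}$ of vectors $L$-orthogonal to $X$ such that restriction maps $B_Z$ onto $B_{G^*}$ for every separable subspace $G\subseteq X^*$.
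\item There is a closed subspace $Z\subseteq X^{**}$ of vectors $L$-orthogonal to $X$ such that $B_Z$ is weak-star dense in $B_{X^{**}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1)$\Rightarrow$(2), take the closed linear span of the family in Theorem \ref{th:sep} or Theorem \ref{th:omega}. For (2)$\Rightarrow$(3), use finite-dimensional $G$. Assume (3), and let $T=g\otimes x$ with $g\in S_{X^*}$ and $x\in X$. For $z\in S_Z$ we have
$$\|I+T\|\geq\|z+z(g)x\|=1+|z(g)|\,\|x\|,$$
and $|z(g)|$ can be made arbitrarily close to $1$.
\end{proof}

\begin{remark}
Under CH, Theorem \ref{th:char} covers all spaces with $\dens(X)\leq\omega_1$. This range is then optimal, because \cite[Example 3.8]{lr} is a space of density character $\omega_2$ with the Daugavet property and no nonzero $L$-orthogonal vector. We do not know whether (1)$\Rightarrow$(3) holds in ZFC for $\dens(X)=\omega_1$.
\end{remark}

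Our next result shows that the almost Daugavet property is not enough for Theorem \ref{th:omega}, or even for the existence of one nonzero $L$-orthogonal vector. It contradicts \cite[Theorems 3.3 and 3.5]{lr} as stated. The inductive proof given there selects, at each step, a countable subset of $S_Y$ which norms a subspace $Z_\beta\oplus\R v_\beta$ of $X^{**}$. This is possible for $Y=X^*$, but a subspace which norms $X$ need not norm $X^{**}$.

\begin{theorem}\label{th:counter}
There is a Banach space $X$ with $\dens(X)=\omega_1$ which has the almost Daugavet property and such that no nonzero element of $X^{**}$ is $L$-orthogonal to $X$.
\end{theorem}

\begin{proof}
\textit{Step 1: a family of relations.} Let $H=[0,\omega_1]^\N$, a zero-dimensional compact space of weight $\omega_1$. For $s\in H$ and $\beta<\omega_1$ put
$$h(s)=\min\{i:s(i)=\omega_1\},\qquad h_\beta(s)=\min\{i:s(i)>\beta\},$$
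where $\min\emptyset=\infty$. Then $h_\beta\leq h$. As maps into $\N\cup\{\infty\}$, $h_\beta$ is continuous and $h$ is lower semicontinuous. The set $D=\{h<\infty\}$ is dense in $H$. The closed sets $D_n=\{h\leq n\}$ and $M_\beta=\{h\leq h_\beta\}$ are nowhere dense, since they miss the dense set $\{h_\beta<h=\infty\}$.

Fix injections $e_\beta:\beta\to\N$. For $\alpha<\beta<\omega_1$ define the compact set
$$R_{\alpha\beta}=\big\{(s,t)\in H^2:\max\{h(s),h(t)\}\leq\max\{h_\beta(s),e_\beta(\alpha)\}\big\}.$$
It has the following properties.
\begin{itemize}
\item[(R1)] It contains $[0,\beta]^\N\times H$, and also $D_n\times D_n$ if $n\leq e_\beta(\alpha)$.
\item[(R2)] Both of its sections at any point of $D$ are nowhere dense.
\item[(R3)] For every finite $F\subseteq H$, the set $R_{\alpha\beta}\cap(D\setminus F)^2$ is dense in $R_{\alpha\beta}$.
\end{itemize}
(R1) is immediate. For (R2), note that $(s,t)\in R_{\alpha\beta}$ implies $s\in M_\beta\cup D_{e_\beta(\alpha)}$ and $h(t)\leq\max\{h(s),e_\beta(\alpha)\}$. For (R3), take $(s,t)\in R_{\alpha\beta}$ and $n\in\N$. Let $s',t'$ agree with $s,t$ in the coordinates below $n$, with $s'(n)=t'(n)=\omega_1$. This replaces each of $h(s)$, $h(t)$ and $h_\beta(s)$ by its minimum with $n$, so $(s',t')\in R_{\alpha\beta}\cap D^2$. The remaining coordinates can be chosen so that $s',t'\notin F$.

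\medskip
\textit{Step 2: the space.} Let $L$ be the topological sum of copies $H_\alpha$ of $H$, $\alpha<\omega_1$, and of all the sets $R_{\alpha\beta}$. We call $r=(s,t)\in R_{\alpha\beta}$ an \textit{edge}, with \textit{ends} $r^-=s\in H_\alpha$ and $r^+=t\in H_\beta$. For a bounded function $x$ on $L$ put
$$\Phi_x(r)=|x(r)|+\tfrac23|x(r^-)|+\tfrac23|x(r^+)|,\qquad\|x\|=\max\Big\{\|x\|_\infty,\ \sup_r\Phi_x(r)\Big\}.$$
Let $X$ be $C_0(L)$ with this equivalent norm. Then $\dens(X)=\omega_1$, and $B_{X^*}$ is the weak-star closed convex hull of the functionals
\begin{equation}\label{eq:functionals}
\pm\delta_s\quad\Big(s\in\bigcup_\alpha H_\alpha\Big),\qquad\pm\delta_r\pm\tfrac23\delta_{r^-}\pm\tfrac23\delta_{r^+}\quad(r\text{ an edge}).
\end{equation}
Let $L_0$ consist of the copies of $D$ in the sets $H_\alpha$, together with the edges whose two ends lie in those copies. Let $Y$ be the closed linear span of $\{\delta_p:p\in L_0\}$. By (R3) and the density of $D$, the subspace $Y$ is norming.

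We need an extension property:
\begin{itemize}
\item[(E)] If $v:L\to\R$ vanishes off a finite set $P$ and $\|v\|\leq1$, then some $z\in B_X$ agrees with $v$ on $P$.
\end{itemize}
To prove it, consider families $V=(V_p)_{p\in P}$ of pairwise disjoint clopen neighbourhoods of the points of $P$, each inside one summand of $L$. Put $z_V=\sum_pv(p)\chi_{V_p}$, so that $\|z_V\|_\infty\leq1$. If $\Phi_{z_V}(r)>1$, then at least two of the three terms of $\Phi_{z_V}(r)$ are nonzero, which confines $r$ to finitely many sets $R_{\alpha\beta}$. Since $\Phi_{z_V}$ is locally constant, the set $\{\Phi_{z_V}>1\}$ is compact. These sets decrease as $V$ shrinks. Their intersection is empty, because for each $r$ we have $\Phi_{z_V}(r)=\Phi_v(r)$ when $V$ is small enough. So one of them is empty, and (E) follows.

\medskip
\textit{Step 3: the almost Daugavet property.} It suffices to show that $\|I+g\otimes x\|=2$ when $x\in S_X$ and $g\in S_Y$ is supported on a finite set $P\subseteq L_0$. Enlarge $P$ so that it contains the ends of its edges. Given $0<\eps<1$, pick $y\in B_X$ with $g(y)>1-\eps$. We will find $z\in B_X$ which agrees with $y$ on $P$ and satisfies $\|x+z\|>2-\eps$. Then $\|z+g(z)x\|>2-2\eps$, as needed.

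Suppose first that $|x|>1-\eps$ somewhere on some $H_\alpha$. By (R2) there is $s\in H_\alpha\setminus P$ with $|x(s)|>1-\eps$ which is not joined by an edge to any point of $P$. Put $v=y\chi_P+\operatorname{sign}(x(s))\chi_{\{s\}}$. Then $\Phi_v=2/3$ at the edges with end $s$, and $\Phi_v\leq\Phi_y$ at the other edges. So $\|v\|\leq1$, and (E) gives $z$.

Otherwise $\Phi_x(r)>1-\eps$ for some edge $r$. By (R3) we may assume that $r^-,r^+\notin P$, so that also $r\notin P$. Choose $\theta=\pm1$ with $\theta x(r)=|x(r)|$ and put $v=y\chi_P+\theta\chi_{\{r\}}$. Then $\Phi_v(r)=1$, and $\Phi_v\leq\Phi_y$ at the other edges. Apply (E) with the set $P\cup\{r,r^-,r^+\}$. The resulting $z$ satisfies $\Phi_{x+z}(r)=1+\Phi_x(r)>2-\eps$.

\medskip
\textit{Step 4: there is no $L$-orthogonal vector.} Suppose that $u\in S_{X^{**}}$ is $L$-orthogonal to $X$, and fix $\alpha$. Every functional in \eqref{eq:functionals} other than $\delta_s$, $s\in H_\alpha$, is at most $2/3$ at $\chi_{H_\alpha}$. So $B_{X^*}$ is the convex hull of two weak-star compact convex sets: the Radon probabilities on $H_\alpha$, and $\{f\in B_{X^*}:f(\chi_{H_\alpha})\leq2/3\}$. On the second set $u+\chi_{H_\alpha}\leq5/3$, whereas $\|u+\chi_{H_\alpha}\|=2$. Hence there is a Radon probability $\nu_\alpha$ on $H_\alpha$ with $u(\nu_\alpha)>11/12$.

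We claim that there are $\alpha<\beta$ and compact sets $A,B\subseteq H$ with
$$A\times B\subseteq R_{\alpha\beta},\qquad\nu_\alpha(A)>\tfrac13,\qquad\nu_\beta(B)>\tfrac13.$$
If $\nu_\alpha(H\setminus D)>1/3$ for some $\alpha$, take a compact set $A\subseteq H\setminus D$ with $\nu_\alpha(A)>1/3$. Its coordinate projections are compact subsets of $[0,\omega_1)$, so $A\subseteq[0,\beta]^\N$ for some countable $\beta>\alpha$. By (R1) we can take $B=H$. Otherwise there are $n\in\N$ and an uncountable set $\Gamma$ with $\nu_\alpha(D_n)>1/3$ for all $\alpha\in\Gamma$. Take $\beta\in\Gamma$ with infinitely many predecessors in $\Gamma$. One of them, $\alpha$, has $e_\beta(\alpha)\geq n$, and by (R1) we can take $A=B=D_n$.

For $x\in B_X$, let $a$ and $b$ be the maxima of $|x|$ on $A\subseteq H_\alpha$ and on $B\subseteq H_\beta$. Then $a,b\leq1$ and $a+b\leq3/2$, so
$$(\nu_\alpha+\nu_\beta)(x)\leq2-\frac{1-a}3-\frac{1-b}3\leq\frac{11}6.$$
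Thus $\|\nu_\alpha+\nu_\beta\|\leq11/6<u(\nu_\alpha+\nu_\beta)$, a contradiction.
\end{proof}

\section{Daugavet property and dual spaces}\label{sec:dual}

If $X$ has the Daugavet property, Lemma \ref{le:baire} gives vectors $L$-orthogonal to any separable subspace of $X^*$. The linear structure found above gives vectors $L$-orthogonal to all of $X^*$, even though $X^*$ may fail the Daugavet property and may have density character larger than $\omega_1$.

\begin{theorem}\label{th:third}
Assume that $X$ is separable, or that $\dens(X)=\omega_1$ and \textup{(L)} holds. Then $X$ has the Daugavet property if, and only if, for every $f\in B_{X^*}$ there is $w\in S_{X^{***}}$ which is $L$-orthogonal to $X^*$ and satisfies $w|_X=f$.
\end{theorem}

\begin{proof}
Assume that $X$ has the Daugavet property, and let $(u_j)$ be an $\ell_1$-family over $X$ which interpolates on $X^*$. Extend $f$ to $w\in B_{X^{***}}$ with $w(u_j)=1$ for all $j$. Since $(u_j)$ is weak-star dense in $B_{X^{**}}$, every $g\in X^*$ satisfies
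$$\|g+w\|\geq\sup_j\,(u_j(g)+1)=\|g\|+1.$$
Conversely, let $T=g\otimes x$ with $x\in S_X$. Take $f\in S_{X^*}$ with $f(x)=1$ and the corresponding $w$. Then $T^{***}w=g$, so $\|I+T\|\geq\|w+g\|=1+\|T\|$.
\end{proof}

When the dual space itself has the Daugavet property, the full conclusion $(*)$ of \cite{lr} holds for it.

\begin{theorem}\label{th:dual}
Let $X$ have the Daugavet property, and assume that $X=W^*$ for a separable Banach space $W$. Then, for every $u\in B_{X^{**}}$ and every separable subspace $G\subseteq X^*$, there is $v\in S_{X^{**}}$ which is $L$-orthogonal to $X$ and agrees with $u$ on $G$.
\end{theorem}

\begin{proof}
It is enough to find an $\ell_1$-family $(f_b)$ over $G$ in $X^*$ such that $\sup_bf_b(x)=\|x\|$ for all $x\in X$. Indeed, we can then take $v\in B_{X^{**}}$ which extends $u|_G$ and equals $1$ at every $f_b$.

For a finite-dimensional subspace $E\subseteq X^*$ and $0<c\leq 1$, call $f_1,\dots,f_m\in B_{X^*}$ \textit{$c$-independent over $E$} if
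$$\Big\|e+\sum_ia_if_i\Big\|\geq c\Big(\|e\|+\sum_i|a_i|\Big)\qquad(e\in E,\ a_i\in\R).$$
If this holds and $0<c'<c$, then all tuples weak-star close enough to $(f_i)$ are $c'$-independent over $E$. This follows from the weak-star lower semicontinuity of the norm and the compactness of the unit sphere of $E\oplus_1\ell_1^m$. By Lemma \ref{le:baire}(3) and Goldstine's theorem we deduce:
\begin{itemize}
\item[(D)] For $c<1$, the vectors of $B_W$ which are $c$-independent over $E$ are weak-star dense in $B_{X^*}$.
\end{itemize}

Let $G_1\subseteq G_2\subseteq\cdots$ be finite-dimensional subspaces with union dense in $G$. Let $(y_n)$ be a sequence in $B_W$ all of whose tails are dense. We construct a forest with finite levels $T_1,T_2,\dots$. Each node $t$ carries a vector $w_t\in B_W$ and an open neighbourhood $U_t\subseteq B_{X^*}$ of $w_t$. The level $T_n$ consists of the children of the nodes of $T_{n-1}$, if $n>1$, and of one new root, which carries $y_n$ and $B_{X^*}$. We require:
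\begin{itemize}
\item[(i)] $\overline{U_s}\subseteq U_t$ whenever $s$ is a child of $t$;
\item[(ii)] for $t\in T_n$ and $x\in B_X$, some child $s$ of $t$ has $x(w_s)>x(w_t)-2^{-n}$;
\item[(iii)] if $s_1,\dots,s_k$ are children of distinct nodes of $T_n$ and $f_i\in U_{s_i}$, then $f_1,\dots,f_k$ are $(1-2^{-n})$-independent over $G_n$.
\end{itemize}

Suppose that $T_n=\{t_1,\dots,t_m\}$ is given, and fix $0<c<1$ with $c^m>1-2^{-n}$. We choose the vectors of the children of $t_1,\dots,t_m$ in this order. Let $E_i$ be spanned by $G_n$ and the vectors of all the children of $t_1,\dots,t_{i-1}$. Let $w$ run over the vectors of $B_W\cap U_{t_i}$ which are $c$-independent over $E_i$. By (D), the sets
$$\{x\in B_X:x(w)>x(w_{t_i})-2^{-n}\}$$
cover $B_X$. They are open in the topology $\sigma(X,W)$, in which $B_X$ is compact. The vectors $w$ of a finite subcover will be the vectors of the children of $t_i$. This gives (ii). Any choice of one child for each $t_i$ yields vectors which are $c^m$-independent over $G_n$. There are finitely many such choices, so small enough neighbourhoods $U_s$ satisfy (i) and (iii).

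A \textit{branch} is a sequence $b=(t_n)_{n\geq m}$ in which $t_m$ is the root in $T_m$ and each $t_{n+1}$ is a child of $t_n$. Let $f_b$ be a weak-star cluster point of $(w_{t_n})$ in $B_{X^*}$. By (i), $f_b\in U_{t_n}$ for all $n\geq m$. Finitely many distinct branches pass through distinct nodes at all sufficiently high levels. Hence (iii) shows that $(f_b)$ is an $\ell_1$-family over $G$. Finally, given $x\in B_X$ and $m\in\N$, repeated use of (ii) gives a branch $b$, starting at the root in $T_m$, with $f_b(x)\geq x(y_m)-2^{1-m}$. Therefore $\sup_bf_b(x)=\|x\|$.
\end{proof}

\begin{remark}
Theorem \ref{th:dual} applies to $\mathrm{Lip}_0(M)$ for every complete separable length space $M$ with more than one point. For such spaces it is shown in \cite{almr} that each slice of the unit ball contains a norm-one vector $L$-orthogonal to any given separable subspace. In the bidual we now get $L$-orthogonality to the whole space, whatever the size of the continuum.
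\end{remark}

\end{document}
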